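\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ce}{{\mathcal E}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Card}{{\rm Card}\,}
\newcommand{\LL}{{\rm LL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar\pi_*}
\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title[Uniform asymptotics for the small fragments]{Uniform asymptotics and fluctuations for the small fragments of a L\'evy tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

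\begin{abstract}
We cut a L\'evy continuum random tree at its nodes, and also on its skeleton
when there is a Brownian part. Abraham and Delmas found the first order, in
$L^2$ and at a fixed time, of the number and of the mass of the small
fragments. For every critical or sub-critical branching mechanism of infinite
variation, we prove an almost sure estimate for the number of fragments which
holds for all times and all sizes at once, with an error of iterated logarithm
type. We also prove a functional law of the iterated logarithm, with no
exceptional time, and a functional central limit theorem. For the mass, the
strong law always holds, but the fluctuations need not be Gaussian: we give a
necessary and sufficient condition, and an example where it fails.
\end{abstract}

\maketitle

\section{Introduction}

A fragmentation process records the ranked masses
$\Lambda(\theta)=(\Lambda_1(\theta),\Lambda_2(\theta),\ldots)$ of the pieces of
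an object which crumbles as the time $\theta$ goes on, distinct pieces evolving
independently, see \cite{b:book}. When there are infinitely many pieces, their
accumulation near $0$ is measured by
\[
N^\eps(\theta)=\sum_{i\geq1}\ind_{\{\Lambda_i(\theta)>\eps\}}
\quad\text{and}\quad
M^\eps(\theta)=\sum_{i\geq1}\Lambda_i(\theta)\ind_{\{\Lambda_i(\theta)\leq\eps\}}.
\]
For self-similar fragmentations, equivalents of these quantities as $\eps\to0$
are due to Bertoin \cite{b:small} and, for a negative index, to Haas \cite{h}.

We are concerned with the fragmentation of the L\'evy continuum random tree
(CRT) of \cite{lglj,dlg}, which is not self-similar in general. Let $X$ be a
L\'evy process with $\E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$, where
\[
\psi(\lambda)=\alpha_0\lambda+\beta\lambda^2
+\int_{(0,\infty)}(e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),
\]
$\alpha_0,\beta\geq0$ and $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$. Our only
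standing assumption is that $X$ has infinite variation, that is $\beta>0$ or
$\int_{(0,1)}\ell\,\pi(d\ell)=\infty$. Let $\N$ be the excursion measure of $X$
above its infimum. An excursion of length $\sigma$ codes a tree of mass
$\sigma$, and each jump $\Delta_s$ codes a node of size $\Delta_s$. Given the
tree, the nodes are cut at independent exponential times $T_s$ of rates
$\Delta_s$, and the skeleton is cut at rate $2\beta$ per unit length. The masses
of the pieces form a fragmentation process \cite{ad:frag,v}. For $\beta=0$ this
is the fragmentation at nodes, introduced by Miermont \cite{m} in the stable
case. For $\psi(\lambda)=\lambda^2$ it is the fragmentation of Aldous and Pitman
\cite{ap}. We set
\[
R(\theta)=2\beta\theta\sigma+\sum_s\Delta_s\ind_{\{T_s\leq\theta\}}.
\]

Let $\pi_*$ be the distribution of $\sigma$ under $\N$, and let
$\pi_*^\theta(dr)=e^{-\psi(\theta)r}\pi_*(dr)$. We write
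\[
\bp(\eps)=\pi_*((\eps,\infty)),\qquad
\varphi(\eps)=\int_{(0,\eps]}r\,\pi_*(dr),\qquad
v(\eps)=\int_{(0,\eps]}r^2\,\pi_*(dr),
\]
and we define $\bp^\theta$ and $\varphi^\theta$ in the same way from
$\pi_*^\theta$.

For $\beta=0$ and a fixed $\theta$, Abraham and Delmas
\cite[Theorem 1.1]{ad:small} proved that $N^\eps(\theta)/\bp(\eps)$ and
$M^\eps(\theta)/\varphi(\eps)$ converge to $R(\theta)$ in
$L^2(\N[e^{-\lambda\sigma}\,\cdot\,])$ for all $\lambda>0$. They deduced almost
sure convergence when $\psi(\lambda)=\lambda^\alpha$, $\alpha\in(1,2)$, a case
in which the hypotheses of \cite{b:small} fail. We are not aware of a later
improvement. Our first result covers every $\psi$, every time and every size.
Set $\LL(x)=\log\log(3+x)$ and
\[
a=a(\theta,\eps)=\psi'(1+\theta)\,\bp^\theta(\eps).
\]
As $R(\theta)\sim\sigma\psi'(\theta)$ for large $\theta$
(Lemma \ref{lem:R}), $a$ is the order of magnitude of
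$R(\theta)\bp^\theta(\eps)$ when $\theta$ stays away from $0$.

\begin{theo}\label{theo:main}
\begin{enumerate}
\item[(i)] $\N$-a.e., there is a finite random $C$ such that, for all
$\theta\geq0$ and all $\eps>0$,
\begin{equation}\label{eq:main}
\bigl|N^\eps(\theta)-R(\theta)\bp^\theta(\eps)\bigr|
\leq C\Bigl(\sqrt{a\,\LL(\theta+a)}+\LL(\theta+a)\Bigr).
\end{equation}
\item[(ii)] $\N$-a.e., for all $\theta_0>0$,
\[
\lim_{\eps\to0}\ \sup_{\theta_0\leq\theta<\infty}
\left|\frac{M^\eps(\theta)}{R(\theta)\varphi^\theta(\eps)}-1\right|=0.
\]
\item[(iii)] For all $\Theta>0$, we have
\[
\lim_{\eps\to0}\ \sup_{0\leq\theta\leq\Theta}\left(
\left|\frac{N^\eps(\theta)}{\bp(\eps)}-R(\theta)\right|+
\left|\frac{M^\eps(\theta)}{\varphi(\eps)}-R(\theta)\right|\right)=0
\]
$\N$-a.e., and in $L^p(\N[e^{-\lambda\sigma}\,\cdot\,])$ for all $\lambda>0$
and $p\in(1,\infty)$.
\end{enumerate}
\end{theo}

The order of the error in \eqref{eq:main} is exact for each $\theta>0$, and we
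can give the constant. Set
\[
\xi^N_\eps(\theta)=\frac{N^\eps(\theta)-R(\theta)\bp(\eps)}{\sqrt{\bp(\eps)}},
\qquad
\xi^M_\eps(\theta)=\frac{M^\eps(\theta)-R(\theta)\varphi(\eps)}{\sqrt{v(\eps)}}.
\]
A family $(x_\eps)$ in a normed space is said to \emph{cluster at} a set $\ck$
if its distance to $\ck$ tends to $0$ as $\eps\to0$, and if each point of $\ck$
is the limit of $x_\eps$ along some sequence $\eps\to0$.

\begin{theo}\label{theo:lil}
$\N$-a.e., for all $\Theta>0$, the family
$\xi^N_\eps/\sqrt{2\log\log\bp(\eps)}$ clusters, for the uniform norm on
$[0,\Theta]$, at
\[
\ck=\Bigl\{\theta\mapsto\int_{[0,\theta]}g\,dR;\ \int_{[0,\Theta]}g^2\,dR\leq1\Bigr\}.
\]
In particular, $\N$-a.e., simultaneously for all $\theta\geq0$,
\[
\limsup_{\eps\to0}\ \pm\,
\frac{N^\eps(\theta)-R(\theta)\bp(\eps)}{\sqrt{2\bp(\eps)\log\log\bp(\eps)}}
=\sqrt{R(\theta)}.
\]
The same holds for $\xi^M_\eps/\sqrt{2\log\log(1/\eps)}$ provided that
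\begin{equation}\label{eq:K}
\lim_{\eps\to0}\frac{v(\eps)}{\eps^2\log\log(1/\eps)}=\infty.
\end{equation}
\end{theo}

Let $B$ be a standard Brownian motion independent of the tree and of its cuts.
We say that $\xi_\eps$ converges \emph{stably} to $B\circ R$ if
$\N[YF(\xi_\eps)]\to\N[YF(B\circ R)]$ for every $Y\in L^1(\N)$ which is a
function of the tree and its cuts, and every bounded continuous $F$ on the
Skorokhod space $D(\R_+)$.

\begin{theo}\label{theo:clt}
As $\eps\to0$, $\xi^N_\eps$ converges stably to $B\circ R$. The process
$\xi^M_\eps$ converges stably to $B\circ R$ if and only if
\begin{equation}\label{eq:G}
\lim_{\eps\to0}v(\eps)/\eps^2=\infty.
\end{equation}
In that case the two convergences hold jointly, with independent Brownian
motions.
\end{theo}

In the stable case $\psi(\lambda)=\lambda^\alpha$, $\alpha\in(1,2]$, we have
\[
\bp(\eps)=\frac{\eps^{-1/\alpha}}{\Gamma(1-1/\alpha)},\qquad
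\varphi(\eps)=\frac{\eps\,\bp(\eps)}{\alpha-1},\qquad
v(\eps)=\frac{\eps^2\,\bp(\eps)}{2\alpha-1},
\]
so that \eqref{eq:K} holds. Let $\N_1$ be the law of the tree of mass $1$,
defined by scaling.

\begin{prop}\label{prop:stable}
Let $\psi(\lambda)=\lambda^\alpha$ with $\alpha\in(1,2]$. The almost everywhere
assertions of Theorems \ref{theo:main} and \ref{theo:lil}, and the convergences
of Theorem \ref{theo:clt}, hold with $\N_1$ in place of $\N$.
\end{prop}

\begin{rem}
Estimate \eqref{eq:main} shows how long the normalization $\bp(\eps)$ remains
valid. In the stable case, $N^\eps(\theta)\sim R(\theta)\bp(\eps)$ uniformly on
$[\theta_0,\theta_\eps]$ if and only if $\theta_\eps=o(\eps^{-1/\alpha})$,
since $\bp^\theta(\eps)/\bp(\eps)$ is a decreasing function of
$\theta\eps^{1/\alpha}$. With $\bp^\theta$ in place of $\bp$, and for any
$\psi$, the equivalence holds for $\theta\geq\theta_0$ as long as
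$a/\LL(\theta)\to\infty$.
\end{rem}

\begin{rem}
Condition \eqref{eq:K}, and thus \eqref{eq:G}, holds if $\beta>0$, if $\psi$ is
regularly varying at infinity with index in $(1,2]$, or if
$\psi(\lambda)=\lambda\log(1+\lambda)$. It cannot simply be dropped: for some
$\psi$, both limit theorems for $\xi^M_\eps$ are false. These facts are proved
in the Appendix. We do not claim that \eqref{eq:K} is necessary in Theorem
\ref{theo:lil}.
\end{rem}

\begin{rem}
We start from the Poisson description of the generations of fragments used in
\cite{ad:small}. Counting the small jumps of a subordinator to recover its time
parameter goes back to Kingman \cite{ki}. Condition \eqref{eq:G} is the one
found by Asmussen and Rosi\'nski \cite{ar} for the small jumps of a L\'evy
process, and our treatment of Poisson fields follows the classical proofs of
Strassen type laws \cite{s,f,w}. The main difficulty here is to handle all
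times together, since $N^\eps$ is not monotone and $R$ is in general
discontinuous. The tool for this is Lemma \ref{lem:D}, an exponential bound on
the number of fragments which cross a given size during a time interval.
\end{rem}

Section \ref{sec:not} describes the fragmentation and states the special Markov
property. Section \ref{sec:proofs} contains the exponential bound and a Poisson
representation, followed by the proofs of the results above. Conditions
\eqref{eq:K} and \eqref{eq:G} are examined in Section \ref{sec:app}.

\section{Notations}\label{sec:not}

The letter $C$ stands for a finite constant which may change from line to line.
It does not depend on $\theta$, $\eps$ or the indices of a discretization. In
almost sure estimates it may be random.

\subsection{The branching mechanism}

The function $\psi'$ is non-negative, concave and increases to infinity, and
$\psi''$ is non-increasing. Hence, for $\lambda>0$ and $c\geq1$,
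\begin{equation}\label{eq:psi}
\begin{gathered}
\lambda\psi''(\lambda)\leq\psi'(\lambda),\qquad
\psi(\lambda)\leq\lambda\psi'(\lambda)\leq2\psi(\lambda),\\
\psi'(c\lambda)\leq c\psi'(\lambda),\qquad
c\psi(\lambda)\leq\psi(c\lambda)\leq c^2\psi(\lambda).
\end{gathered}
\end{equation}
The function $\psi_\theta(\lambda)=\psi(\lambda+\theta)-\psi(\theta)$ is a
branching mechanism of the same kind. We have
$\N[1-e^{-\lambda\sigma}]=\psi^{-1}(\lambda)$, see \cite[Chapter VII]{b:levy},
and therefore
\begin{equation}\label{eq:tilt}
\int(1-e^{-\lambda r})\,\pi_*^\theta(dr)=\psi_\theta^{-1}(\lambda),
\qquad(\pi_*-\pi_*^\theta)((0,\infty))=\theta.
\end{equation}
Differentiating, we get for $\theta>0$
\begin{equation}\label{eq:moments}
\int r\,\pi_*^\theta(dr)=\frac1{\psi'(\theta)},\qquad
\int r^2\,\pi_*^\theta(dr)=\frac{\psi''(\theta)}{\psi'(\theta)^3}.
\end{equation}

\begin{lem}\label{lem:pi}
The measure $\pi_*$ is infinite and has no atom. For $\theta\geq0$ and $\eps>0$,
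\[
\bp^\theta(\eps)\leq2\psi_\theta^{-1}(1/\eps)\leq20\,\varphi^\theta(\eps)/\eps.
\]
\end{lem}

\begin{proof}
The measure is infinite because $\psi^{-1}$ is unbounded. The law of $X_{t/2}$
has no atom \cite[Theorem 27.4]{sato}, so the Markov property at time $t/2$
gives $\N[\sigma=t]=0$. Let $y=\psi_\theta^{-1}(1/\eps)$. By \eqref{eq:tilt},
$\bp^\theta(\eps)\leq y/(1-e^{-1})\leq8y/5$. By \eqref{eq:psi} for
$\psi_\theta$,
\[
2y\leq\psi_\theta^{-1}(4/\eps)\leq4\varphi^\theta(\eps)/\eps+\bp^\theta(\eps)
\leq4\varphi^\theta(\eps)/\eps+8y/5.\qedhere
\]
\end{proof}

\subsection{Subtrees, fragments and generations}

The tree and its cuts are constructed in \cite{ad:frag,adv,v} by means of the
exploration process and of a Poisson snake, without any compactness assumption.
From now on a tree comes with its cuts. We keep the notation $\N$, and we write
$\N^q$ for the measure associated with $\psi_q$.

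A cut on the skeleton detaches one subtree, and a cut at a node detaches all
the subtrees grafted on that node. We index by $u$ the countable family made of
all these subtrees and of the whole tree, denoted by $\emptyset$. Let $T_u$ be
the date at which $u$ is detached, with $T_\emptyset=0$. Each $u$ is coded by an
interval $I_u\subset[0,\sigma]$ of positive length, and these intervals are
nested or disjoint. For $\theta\geq0$, let $m_u(\theta)$ be the Lebesgue measure
of
\[
I_u\setminus\bigcup\{I_w;\ I_w\subsetneq I_u,\ T_w\leq\theta\}.
\]
The function $m_u$ is non-increasing, and $\Lambda(\theta)$ is the ranked family
$(m_u(\theta);\,T_u\leq\theta)$. We write $\ts(\theta)=m_\emptyset(\theta)$.

Fix $q>0$. For $T_u\leq q$, let $\ct_u$ be the fragment of $u$ at time $q$. We
view it as a tree of mass $m_u(q)$ which carries the cuts posterior to $q$, with
their dates decreased by $q$. The generation $|u|$ is the number of $w$ such
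that $T_w\leq q$ and $I_w\supsetneq I_u$. We set $L_n=\sum_{|u|=n}m_u(q)$. For
$n\geq1$, we define on $[0,q]$ the measure
\[
\rho_n(d\theta)=2\beta L_{n-1}\,d\theta+\sum_s\Delta_s\,\delta_{T_s}(d\theta),
\]
where the sum is over the nodes cut by time $q$ which carry subtrees of
generation $n$. Its total mass is denoted by $R_n$.

The next statement is the law of the pruned tree and the special Markov
property, Theorems 1.1 and 4.2 of \cite{adv}. See \cite[Theorem 5.6]{ad:tree}
for the version under $\N$, and \cite{ad:frag} for $\beta=0$.

\begin{prop}\label{prop:smp}
Under $\N$, the tree $\ct_\emptyset$ has distribution $\N^q$. In particular
$\ts(q)$ has distribution $\pi_*^q$. Given $\ct_\emptyset$, the pairs
$(T_s,\Delta_s)$ which appear in $\rho_1$ form a Poisson measure with intensity
\[
\ts(q)\,\ind_{[0,q]}(\theta)\,\ell e^{-\theta\ell}\,d\theta\,\pi(d\ell).
\]
Given $\ct_\emptyset$ and $\rho_1$, the pairs $(T_u,u)$ with $|u|=1$ form a
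Poisson measure with intensity $\rho_1\otimes\N$.
\end{prop}

In \cite{adv} the cuts carry no dates. They are restored by independent marking.
Indeed, given the tree and the set of points cut by time $q$, the dates of these
cuts are independent: uniform on $[0,q]$ on the skeleton, and exponential
conditioned to be at most $q$ at a node. By lack of memory, the later cuts are
an independent set of cuts with the original rates.

We iterate the Proposition as in \cite[Section 2.2]{ad:small}. Given the
fragments of generation less than $n$, their dates and
$\rho_1,\ldots,\rho_{n-1}$, the measure $\rho_n$ is distributed as above with
$L_{n-1}$ in place of $\ts(q)$. Given also $\rho_n$, the pairs $(T_u,\ct_u)$
with $|u|=n$ form a Poisson measure with intensity $\rho_n\otimes\N^q$.

For $\lambda,c\geq0$, set
$w_n=\N[1-\exp(-\lambda\sum_{k=0}^nL_k-c\sum_{k=1}^nR_k)]$. Since
$\N[e^{-yR_1}\mid\ct_\emptyset]=\exp(-\ts(q)(\psi_q-\psi)(y))$, Proposition
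\ref{prop:smp} gives
\begin{equation}\label{eq:rec}
\psi_q(w_0)=\lambda,\qquad\psi_q(w_{n+1})=\lambda+(\psi_q-\psi)(c+w_n).
\end{equation}
For $c=0$, the sequence $(w_n)$ is non-decreasing and bounded by
$\psi^{-1}(\lambda)$, and its limit solves $\psi(w)=\lambda$. Thus
$\sum_nL_n=\sigma$. So almost every point of $[0,\sigma]$ lies in finitely many
$I_u$ with $T_u\leq q$. It follows that all generations are finite, that no mass
is lost, that the functions $m_u$ are right-continuous, and that
$R(\theta)=\sum_n\rho_n([0,\theta])$ for $\theta\leq q$.

We shall also use the \emph{forest}, with law $\P$. It is a Poisson measure of
trees with intensity $\N$, coded by $X$ until it hits $-1$. All its trees have
date $0$ and generation $0$. Under $\P$, the quantities $\sigma$ and $N^\eps$
are summed over the trees, and $R(\theta)$ is $1$ plus the sum over the trees.

\begin{lem}\label{lem:R}
$\N$-a.e. and $\P$-a.s., $0<R(\theta)<\infty$ for all $\theta>0$, and
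$R(\theta)\sim\sigma\psi'(\theta)$ as $\theta\to\infty$.
\end{lem}

\begin{proof}
Positivity holds because $\beta>0$ or $(1-e^{-\theta\ell})\pi(d\ell)$ is
infinite. For the L\'evy process $X$, set
$Y_t(\theta)=2\beta\theta t+\sum_{s\leq t}\Delta_s\ind_{\{\Delta_s\leq1,\,T_s\leq\theta\}}$.
For fixed $t$, its mean is $t\psi'(\theta)+O(1)$ and its variance is at most its
mean. By Chebyshev's inequality along the sequence $\psi'(\theta_n)=n^2$, and by
monotonicity in $\theta$ and $t$, a.s. $Y_t(\theta)/\psi'(\theta)\to t$ for all
$t$. There are finitely many jumps larger than $1$ before time $t$. It remains
to take for $t$ the end points of an excursion, or the hitting time of $-1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Exponential bounds}

We use the exponential formula in the following form. If $F>0$ and $F-1$ is
integrable with respect to the intensity $\nu$ of a Poisson measure, then the
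product of the values of $F$ at the atoms has mean $\exp(\int(F-1)\,d\nu)$.

\begin{lem}\label{lem:super}
Let $q>0$, $c\in\R$, and let $F>0$ be such that $F-1$ is $\N^q$-integrable and
$\N^q[F-1]\leq c$. Then
\[
\N\Bigl[e^{-cR(q)}\liminf_{n\to\infty}\prod_{1\leq|u|\leq n}F(\ct_u)
\Bigm|\ct_\emptyset\Bigr]\leq1.
\]
\end{lem}

\begin{proof}
Given the previous generations and $\rho_n$, the variable
$e^{-cR_n}\prod_{|u|=n}F(\ct_u)$ has mean at most $1$. We conclude by induction
and Fatou's lemma.
\end{proof}

\begin{lem}\label{lem:lapR}
If $q\geq0$, $c>0$ and $0<\tau\leq q/2+c/8$, then
$\N^q[1-e^{-cR(\tau)}]\leq c/2$.
\end{lem}

\begin{proof}
Let $G=\psi_{q+\tau}-\psi_q$, which is increasing, and let $w=c/2$. By
\eqref{eq:rec} for $\psi_q$, the quantity to be bounded is the limit of $w_n$,
where $w_0=0$ and $\psi_{q+\tau}(w_{n+1})=G(c+w_n)$. Using \eqref{eq:psi}, we
have
\[
G(c+w)-G(w)\leq c\tau\psi''(q+w)\leq w\Bigl(q+\frac w2\Bigr)\psi''(q+w)
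\leq\int_q^{q+w}\psi'(x)\,dx=\psi_q(w).
\]
Thus $G(c+w)\leq\psi_{q+\tau}(w)$, and $w_n\leq w$ for all $n$ by induction.
\end{proof}

For $0\leq q<q'$ and $0<\eps\leq\eps'\leq\infty$, we set
\[
D(q,q';\eps,\eps')=\Card\{u;\ T_u\leq q',\ m_u(q)>\eps,\ m_u(q')\leq\eps'\}.
\]

\begin{lem}\label{lem:D}
Let $D=D(q,q';\eps,\eps')$ and let $c>0$ satisfy
\[
c\geq2\bigl(\bp^q(\eps)-\bp^{q'}(\eps')\bigr)\quad\text{and}\quad
q'-q\leq q/2+c/8.
\]
Set $W=2^De^{-cR(q')}$. Then $W-1$ is $\N$-integrable and $\N[W-1]\leq c$. For
the forest, $\E[W]\leq1$. If $q=0$, we also have $\N[(W-1)_+]\leq3c/2$.
\end{lem}

\begin{proof}
Let $\tau=q'-q$. We first work under $\N^q$, with the generations at time
$\tau$, and we consider $W^*=2^{D(0,\tau;\eps,\eps')}e^{-cR(\tau)}$. Define
$W_n$ in the same way, counting only the $u$ with $|u|\leq n$ and replacing
$R(\tau)$ by $R_1+\cdots+R_n$. The event
$A=\{\sigma>\eps,\ \ts(\tau)\leq\eps'\}$ satisfies
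$\N^q[A]=\bp^q(\eps)-\bp^{q'}(\eps')\leq c/2$. We have
\[
W_0=1+\ind_A,\qquad W_{n+1}=(1+\ind_A)Y,\quad\text{where }
Y=e^{-cR_1}\prod_{|u|=1}W_n(u).
\]
Assume that $W_n-1$ is integrable with $\N^q[W_n-1]\leq c$, which is true for
$n=0$. Proposition \ref{prop:smp} gives $\N^q[Y\mid\ct_\emptyset]\leq1$. Since
$Y\geq e^{-cR(\tau)}$, Lemma \ref{lem:lapR} yields
\[
\N^q[(Y-1)_+]\leq\N^q[(1-Y)_+]\leq c/2.
\]
Hence $W_{n+1}-1=(Y-1)+\ind_A+\ind_A(Y-1)$ is integrable, with integral at most
$0+c/2+c/2$. This completes the induction. As $W_n-1\geq e^{-cR(\tau)}-1$,
Fatou's lemma shows that $W^*-1$ is integrable, that $\N^q[W^*-1]\leq c$, and
that $\N^q[(W^*-1)_+]\leq3c/2$. This settles the case $q=0$ under $\N$.

Let $q>0$. Each cut made during $(q,q']$ falls in exactly one fragment of time
$q$, and the masses of these fragments add up to $\sigma$. Therefore
\[
W=e^{-cR(q)}\prod_{T_u\leq q}W^*(\ct_u),
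\]
and Lemma \ref{lem:super} gives
$\N[W\mid\ct_\emptyset]\leq W^*(\ct_\emptyset)$. Moreover
$(1-W)_+\leq1-e^{-cR(q')}$ is integrable, by Lemma \ref{lem:lapR} with $q=0$ and
$c\vee8q'$ in place of $c$. So $W-1$ is integrable and $\N[W-1]\leq c$. Finally,
for the forest, $\E[W]=\exp(-c+\N[W-1])\leq1$.
\end{proof}

In particular $D(0,q;\eps,\infty)$ is finite. So, on a bounded time interval,
$N^\eps$ and $\sigma-M^\eps$ are finite sums of c\`adl\`ag functions.

\subsection{A Poisson representation}

We lay the generations end to end, as in the breadth-first coding of a branching
process by a random walk. Let $Q(t,\theta)=[0,t)\times[0,\theta]$. For
$0<q\leq q'$, let $\nu(dr,dr')$ be the distribution of $(\ts(q),\ts(q'))$ under
$\N$. Its marginals are $\pi_*^q$ and $\pi_*^{q'}$, and $r'\leq r$ $\nu$-a.e.

\begin{prop}\label{prop:rep}
Let $\rP$ be either $\P$ or $\N[\,\cdot\mid\ts(q)>\eta]$, with $\eta>0$. On an
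extension of the probability space, there are a random measure $\mu$ on
$\R_+\times[0,q]$, finite on bounded sets, and a point measure $\Pi$ which given
$\mu$ is Poisson with intensity $\mu\otimes\nu$, such that a.s., for all
$\theta\leq q$,
\[
R(\theta)=\mu(Q(\sigma,\theta)),\qquad
\sum_{T_u\leq\theta}\delta_{(m_u(q),m_u(q'))}=\Pi(Q(\sigma,\theta)\times\cdot\,).
\]
In the case of a single tree, $u=\emptyset$ is omitted from the sum.
\end{prop}

\begin{proof}
Let $\sum_j\delta_{(t_j,\theta_j,\ell_j)}$ be a Poisson measure on
$(0,\infty)\times[0,q]\times(0,\infty)$ with intensity
$\ell e^{-\theta\ell}\,dt\,d\theta\,\pi(d\ell)$. Set
$\mu=2\beta\,dt\,d\theta+\sum_j\ell_j\delta_{(t_j,\theta_j)}$, and add
$\delta_{(0,0)}$ in the case of the forest. Given $\mu$, let $\Pi$ be Poisson
with intensity $\mu\otimes\nu$. For a tree, let $s_0$ be an independent copy of
$\ts(q)$. For the forest, let $s_0=\int_{\{t=0\}}r\,d\Pi$. Set $s_{-1}=0$ and
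\[
s_n=s_{n-1}+\int_{\{s_{n-2}<t\leq s_{n-1}\}}r\,d\Pi,\qquad n\geq1.
\]
On $\{t>0\}$, the pair $(\mu,\Pi)$ is independent of $s_0$ and has stationary
independent increments in $t$. The variable $s_n$ is known at time $s_{n-1}$, so
it is a stopping time. We apply the strong Markov property at $s_{n-2}$ and
project the slice $\{s_{n-2}<t\leq s_{n-1}\}$ of $(\mu,\Pi)$ along $t$. Given
the past, this projection has the conditional law which Proposition
\ref{prop:smp} assigns to
\[
\Bigl(\rho_n,\ \sum_{|u|=n}\delta_{(T_u,m_u(q),m_u(q'))}\Bigr),
\]
with $L_{n-1}=s_{n-1}-s_{n-2}$. The two sequences, together with generation $0$,
thus have the same law. By the transfer theorem \cite[Theorem 6.10]{ka}, we may
take them equal. Then $s_n=L_0+\cdots+L_n$ increases strictly to $\sigma$, and
summing over $n$ gives the result.
\end{proof}

We write $\tilde\Pi=\Pi-\mu\otimes\nu$.

\begin{lem}\label{lem:max}
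Let $\mu$ be deterministic and finite, and let $f$ be $\mu\otimes\nu$-integrable
with $|f|\leq h$ and $\int f^2\,d\mu\,d\nu\leq V$. For $x>0$, outside an event of
probability at most $256\,e^{-x}$, we have
\[
\bigl|\tilde\Pi(f\ind_{Q(t,\theta)\times J})\bigr|\leq\sqrt{2Vx}+hx
\]
for all $t,\theta$ and all $J$ of the form $\{r\leq\eps\}$ or $\{r>\eps\}$,
$\eps\geq0$.
\end{lem}

\begin{proof}
Fix one of the two forms of $J$, and let $S$ be the resulting field, restricted
to a finite grid of values of $(t,\theta,\eps)$. It has independent centered
increments over disjoint boxes. Following Cairoli \cite{c}, we apply Doob's
$L^2$ inequality to $e^{\lambda S/2}$ in each of the three parameters in turn.
With the exponential formula, we get for $|\lambda|<3/h$
\[
\rE\bigl[\max e^{\lambda S}\bigr]\leq4^3\,\rE\bigl[e^{\lambda\tilde\Pi(f)}\bigr]
\leq64\exp\Bigl(\frac{\lambda^2V}{2(1-|\lambda|h/3)}\Bigr).
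\]
The optimization which gives Bernstein's inequality bounds the probability of
$\max(\pm S)>\sqrt{2Vx}+hx$ by $64\,e^{-x}$. Since $f\cdot\tilde\Pi$ is a finite
signed measure, one-sided continuity allows us to pass from finite grids to all
values of the parameters. There are two signs and two forms of $J$.
\end{proof}

\begin{rem}\label{rem:max}
In Proposition \ref{prop:rep}, the variable $\sigma$ depends on $\Pi$. However,
on $\{R(q)\leq K\}$ it is at most $t_K=\sup\{t;\ \mu(Q(t,q))\leq K\}$, which is
a function of $\mu$ and satisfies $\mu(Q(t_K,q))\leq K$. Let $f$ depend on
$(r,r')$ only. Applying Lemma \ref{lem:max} given $\mu$, we see that on
$\{R(q)\leq K\}$ its conclusion holds for $t=\sigma$, with $V=K\int f^2\,d\nu$.
\end{rem}

\subsection{Proof of Theorem \ref{theo:main}}

The proof has five steps. The first three give (i). We work in them with the
forest, and return to a single tree at the end of the third.

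\medskip
\textbf{First step: the grids.} For $k\geq1$, set
\[
y_k=\exp(k^{1/3}),\qquad\Theta_k=\psi^{-1}(y_k),\qquad p_k=\psi'(1+\Theta_k),
\]
and $\Theta_0=0$. By \eqref{eq:psi}, we have $p_k\Theta_k\leq Cy_k$, and
$\Theta_k/\Theta_{k-1}\leq y_k/y_{k-1}\leq3/2$ for $k\geq2$. For
$\theta\in[\Theta_{k-1},\Theta_k]$, we also have
\begin{equation}\label{eq:k}
p_k\leq C\psi'(1+\theta),\qquad k\leq C\log^3(3+\theta).
\end{equation}
By Lemma \ref{lem:pi}, for each $k$ we can choose
$\infty=\eps_0>\eps_1>\cdots$, with limit $0$, such that
$p_k\bp^{\Theta_{k-1}}(\eps_j)=j$. For $j\geq1$, set
\[
d=d_{k,j}=j-p_k\bp^{\Theta_k}(\eps_j)\in[0,j].
\]
We claim that
\begin{equation}\label{eq:d}
d\leq Cy_k\qquad\text{and}\qquad d\leq4jk^{-1/3}+C.
\end{equation}
The first bound holds because $d\leq p_k\Theta_k$ by \eqref{eq:tilt}. The second
is obvious for $k=1$. For $k\geq2$, we have $y_k-y_{k-1}\leq y_kk^{-2/3}$ and
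$y_{k-1}\geq y_k/2$. Considering separately $r\leq4k^{1/3}/y_k$ and
$r>4k^{1/3}/y_k$, we get
\[
e^{-y_{k-1}r}-e^{-y_kr}\leq4k^{-1/3}e^{-y_{k-1}r}+y_k^{-2}\ind_{\{r>1/y_k\}}.
\]
We integrate this against $p_k\pi_*$ over $(\eps_j,\infty)$. Since
$\bp(1/y_k)\leq2\Theta_k$ by Lemma \ref{lem:pi}, the second bound follows.

From \eqref{eq:d} we deduce
\begin{equation}\label{eq:d2}
d\leq j/2+C\qquad\text{and}\qquad d\log j\leq Cj.
\end{equation}
For the first inequality, use the second bound of \eqref{eq:d} if $k\geq512$ and
the first bound otherwise. For the second inequality, use the second bound if
$j\leq y_k^2$ and the first bound otherwise.

Finally, the function $q\mapsto p_k\bp^q(\eps_j)$ is continuous and
non-increasing. So we can cut $[\Theta_{k-1},\Theta_k]$ into at most $j$
intervals $[q_-,q]$, on each of which it decreases by at most $1$. We call
\emph{cell} a set $[q_-,q]\times[\eps_j,\eps_{j-1})$. The cells cover
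$\R_+\times(0,\infty)$. For each of them,
\begin{equation}\label{eq:cell}
\bp^{q_-}(\eps_j)-\bp^q(\eps_{j-1})\leq2/p_k.
\end{equation}
If $(\theta,\eps)$ belongs to the cell, then
$j-d\leq p_k\bp^\theta(\eps)+1$. By \eqref{eq:k} and \eqref{eq:d2}, this gives
\begin{equation}\label{eq:j}
j\leq C(1+a(\theta,\eps)).
\end{equation}

\medskip
\textbf{Second step: three estimates.} For $\theta\leq q$, set
\[
\ce(\theta,q,\eps)=\Card\{u;\ T_u\leq\theta,\ m_u(q)>\eps\}-R(\theta)\bp^q(\eps).
\]
We want to bound $\ce(\theta,\theta,\eps)$. By Lemma \ref{lem:R}, it is enough to
work on the event $\Omega_K=\{R(\Theta_k)\leq Kp_k\text{ for all }k\geq1\}$,
for a fixed $K$. Consider a cell, and let $x=4\log(k+j)$.

(a) Let $(\theta,\eps)$ belong to the cell. Each of the conditions
$m_u(\theta)>\eps$ and $m_u(q)>\eps_j$ is implied by $m_u(q)>\eps_{j-1}$, and
implies $m_u(q_-)>\eps_j$. With $D=D(q_-,q;\eps_j,\eps_{j-1})$, we get from
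\eqref{eq:cell} that on $\Omega_K$
\[
|\ce(\theta,\theta,\eps)-\ce(\theta,q,\eps_j)|\leq D+2K.
\]
Let $\gamma=\max(4,8p_1\Theta_1)$. Lemma \ref{lem:D} applies with
$c=\gamma/p_k$, since $q-q_-\leq c/8$ if $k=1$ and $q-q_-\leq q_-/2$ if
$k\geq2$. It gives $\P(D>2x,\ \Omega_K)\leq e^{\gamma K}e^{-x}$.

(b) Use Proposition \ref{prop:rep} with the pair $(q,\Theta_k)$, and
$f=\ind_{\{r>\eps_j\geq r'\}}$. Then $\int f^2\,d\nu\leq d/p_k$, and
$\ce(\theta,q,\eps_j)-\ce(\theta,\Theta_k,\eps_j)=\tilde\Pi(f\ind_{Q(\sigma,\theta)})$.
By Remark \ref{rem:max}, on $\Omega_K$ and outside an event of probability
$256\,e^{-x}$,
\[
\sup_{\theta\leq q}|\ce(\theta,q,\eps_j)-\ce(\theta,\Theta_k,\eps_j)|
\leq\sqrt{2Kdx}+x.
\]

(c) For $i\geq0$, let $x'=3\log(k+i+1)$. Use Proposition \ref{prop:rep} with the
pair $(\Theta_k,\Theta_k)$, and $f=\ind_{\{r>\eps_{2^i}\}}$. On $\Omega_K$ and
outside an event of probability $256\,e^{-x'}$,
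\[
\sup_{\theta\leq\Theta_k}\ \sup_{j\leq2^i}|\ce(\theta,\Theta_k,\eps_j)|
\leq\sqrt{2K2^ix'}+x'.
\]

\medskip
\textbf{Third step: proof of (i).} The three estimates involve the forest only,
and not the extensions used to prove them. There are at most $j$ cells for each
pair $(k,j)$, and the series $\sum_{k,j}j(k+j)^{-4}$ and
$\sum_{k,i}(k+i+1)^{-3}$ converge. By the Borel--Cantelli lemma, a.s. on
$\Omega_K$, only finitely many of the estimates fail. The variables they bound
are finite, so all the estimates hold up to a random factor.

Take $(\theta,\eps)$ in a cell. Let $i$ be the least integer with $2^i\geq j$,
and let $l=\log(k+i+1)$. We have $\log(k+j)\leq l+\log j\leq l+\sqrt j$. By
\eqref{eq:d2}, $d\log(k+j)\leq Cjl$. Adding (a), (b) and (c), we obtain
\[
|\ce(\theta,\theta,\eps)|\leq C(\sqrt{jl}+l).
\]
By \eqref{eq:k} and \eqref{eq:j}, we have $j\leq C(1+a)$ and
$l\leq C\,\LL(\theta+a)$. As $\LL\geq\LL(0)>0$, this proves \eqref{eq:main}
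$\P$-a.s.

Now add to the forest an independent tree with law
$\N[\,\cdot\mid\sigma>\eta]$. The law of the new forest is absolutely continuous
with respect to $\P$: its density is the number of trees of mass larger than
$\eta$, divided by $\bp(\eta)$. So \eqref{eq:main} holds for both forests, and
its right-hand side is deterministic up to the constant. By subtraction it holds
for the added tree. Letting $\eta\to0$ gives (i).

\medskip
\textbf{Fourth step: proof of (ii).} For $m>0$, we have
\begin{equation}\label{eq:layer}
m\ind_{\{m\leq\eps\}}=\int_0^\eps(\ind_{\{m>r\}}-\ind_{\{m>\eps\}})\,dr.
\end{equation}
Hence
$M^\eps(\theta)-R(\theta)\varphi^\theta(\eps)
=\int_0^\eps(\ce(\theta,\theta,r)-\ce(\theta,\theta,\eps))\,dr$.
By (i), $|\ce(\theta,\theta,r)|\leq C\,\LL(\theta)(1+a(\theta,r)^{2/3})$. Set
$p=\psi'(1+\theta)$ and $b=p\,\varphi^\theta(\eps)/\eps$. By Lemma \ref{lem:pi},
\[
a(\theta,\eps)\leq\frac1\eps\int_0^\eps a(\theta,r)\,dr
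=b+p\,\bp^\theta(\eps)\leq21\,b.
\]
Jensen's inequality gives
$|M^\eps(\theta)-R(\theta)\varphi^\theta(\eps)|\leq C\eps\,\LL(\theta)(1+b^{2/3})$.

Let $y=\psi_\theta^{-1}(1/\eps)$. We have $py\leq10b$ by Lemma \ref{lem:pi}, and
by \eqref{eq:psi}
\[
1/\eps\leq y\psi'(\theta+y)\leq py(1+y)\leq py+(py)^2/\psi'(1).
\]
So $b\geq\eps^{-1/2}/C$ for $\eps\leq1$. By Lemma \ref{lem:R},
$R(\theta)\varphi^\theta(\eps)\geq\eps b/C$ for $\theta\geq\theta_0$. The
relative error in (ii) is thus at most $C\,\LL(\theta)\eps^{1/6}$, which tends
to $0$ uniformly in $\theta\in[\theta_0,1/\eps]$.

For $\theta\geq1/\eps$, \eqref{eq:moments} and \eqref{eq:psi} give
\[
0\leq1-\psi'(\theta)\varphi^\theta(\eps)
\leq\frac{\psi''(\theta)}{\eps\psi'(\theta)^2}\leq\frac1{\psi'(1/\eps)}.
\]
By Lemma \ref{lem:R}, $R(\theta)\varphi^\theta(\eps)\to\sigma$ uniformly in
$\theta\geq1/\eps$. By the previous case, $M^\eps(1/\eps)\to\sigma$. As no mass
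is lost, $M^\eps(1/\eps)\leq M^\eps(\theta)\leq\sigma$ for $\theta\geq1/\eps$.
This proves (ii).

\medskip
\textbf{Fifth step: proof of (iii).} Let
$U(\eps)=\sup_{\theta\leq\Theta}|N^\eps(\theta)-R(\theta)\bp(\eps)|$. By (i) and
\eqref{eq:tilt}, $U(\eps)=o(\bp(\eps))$ a.e. We show that this also holds in
$L^p(\N[e^{-\lambda\sigma}\,\cdot\,])$. Write $R=R(\Theta)$. We shall use twice
that $(\log z)_+^p\leq C(z-1)_+$.

Let $c=\psi_\Theta^{-1}(\lambda)$ and
$Y=\exp(cR-\lambda(\sigma-\ts(\Theta)))$. Lemma \ref{lem:super}, applied to
$F=e^{-\lambda\sigma}$ and to the constant $-c$, gives
$\N[Y\mid\ct_\emptyset]\leq1$. Hence
\[
\N[(Y-1)_+]\leq\N[(1-Y)_+]\leq\N[1-e^{-\lambda\sigma}]<\infty.
\]
So $(cR-\lambda\sigma)_+\in L^p(\N)$, and therefore
$R\in L^p(\N[e^{-\lambda\sigma}\,\cdot\,])$.

Let $n=\bp(\eps)\geq4\Theta$ and $D=D(0,\Theta;\eps,\infty)$, which bounds
$N^\eps(\theta)$ for all $\theta\leq\Theta$. Lemma \ref{lem:D} with $c=2n$ gives
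$\N[(D/n-3R)_+^p]\leq Cn^{1-p}$, which tends to $0$. Since
\[
U(\eps)/n\leq\min(U(\eps)/n,\,3R)+(D/n-3R)_+,
\]
dominated convergence yields the claim.

Finally, by \eqref{eq:layer},
$\sup_{\theta\leq\Theta}|M^\eps(\theta)-R(\theta)\varphi(\eps)|
\leq\int_0^\eps(U(r)+U(\eps))\,dr$. By Lemma \ref{lem:pi},
$\int_0^\eps(\bp(r)+\bp(\eps))\,dr\leq41\varphi(\eps)$. The assertion for the
mass follows a.e., and also in $L^p$ by Minkowski's inequality. \qed

\subsection{Reduction to a Poisson field}\label{sec:red}

In the rest of Section \ref{sec:proofs} we fix $\Theta,\eta>0$ and work under
$\rP=\N[\,\cdot\mid\ts(\Theta)>\eta]$. This is enough, since $\ts(\Theta)>0$
a.e. We use Proposition \ref{prop:rep} with $q=q'=\Theta$, and we drop the
coordinate $r'$. The number and the mass are treated together, with the
following notations:
\[
\begin{array}{llll}
\text{number:}&f_\eps(r)=\ind_{\{r>\eps\}},&h_\eps=1,&
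\ce_\eps=N^\eps-R\,\bp(\eps);\\[3pt]
\text{mass:}&f_\eps(r)=r\ind_{\{r\leq\eps\}},&h_\eps=\eps,&
\ce_\eps=M^\eps-R\,\varphi(\eps).
\end{array}
\]
Let $V_\eps=\int f_\eps^2\,d\pi_*^\Theta$. This function is continuous and
monotone. As $\eps\to0$, it is equivalent to $\bp(\eps)$ for the number and to
$v(\eps)$ for the mass. For $g$ a bounded function of $(t,\theta)$ with bounded
support, let $Z_\eps(g)=\tilde\Pi(g\otimes f_\eps)$, and write
$Z_\eps(A)=Z_\eps(\ind_A)$. Set $\chi(\eps)=v(\eps)/\eps^2+\log(1/\eps)$.

\begin{lem}\label{lem:comp}
As $\eps\to0$, the variable
\[
h_\eps^{-1}\sup_{\theta\leq\Theta}|\ce_\eps(\theta)-Z_\eps(Q(\sigma,\theta))|
\]
is bounded in probability. Almost surely, it is $O(\log\bp(\eps))$ for the
number and $O(\log\chi(\eps))$ for the mass.
\end{lem}

\begin{proof}
Let $D^\eps=D(0,\Theta;\eps,\eps)$ and $\eps<\eta$. We have
$m_u(\Theta)\leq m_u(\theta)\leq m_u(0)$. By \eqref{eq:tilt} and
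\eqref{eq:layer}, the variable is at most
\[
1+\Theta R(\Theta)+D^\eps\qquad\text{or}\qquad
\Theta R(\Theta)+D^\eps+\frac1\eps\int_0^\eps D^r\,dr,
\]
for the number and for the mass respectively. Let $0<\eps_1\leq\eps_2$ with
$\pi_*((\eps_1,\eps_2])\leq1$. Lemma \ref{lem:D} with $c=2+8\Theta$ gives
\begin{equation}\label{eq:Dbound}
\rE\bigl[2^{D(0,\Theta;\eps_1,\eps_2)}\ind_{\{R(\Theta)\leq K\}}\bigr]\leq C,
\end{equation}
where $C$ depends only on $\psi$, $\Theta$, $\eta$ and $K$. Boundedness in
probability follows.

Notice that $D^\eps\leq D(0,\Theta;\eps_1,\eps_2)$ for
$\eps\in[\eps_1,\eps_2]$. We apply \eqref{eq:Dbound} and the Borel--Cantelli
lemma to two families of intervals. The first family has for end points
solutions of $\bp(\eps)=j$, $j\geq1$. It gives $D^\eps=O(\log\bp(\eps))$.

For the second family, cut $[2^{-k},2^{-k+1}]$, starting from the left, into
intervals of $\pi_*$-measure $1$, the last one being of measure at most $1$.
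Since $\sum_{k,j}(k+j)^{-3}<\infty$, a.s. $D^\eps\leq C\log(k+j)$ whenever
$\eps$ belongs to the $j$-th of these intervals. In that case
\[
j\leq1+\pi_*((\eps/2,\eps])\leq1+4v(\eps)/\eps^2.
\]
Thus $D^\eps=O(\log\chi(\eps))$. As $r^2\chi(r)$ is non-decreasing near $0$, we
have $\int_0^\eps\log\chi(r)\,dr\leq\eps(\log\chi(\eps)+2)$, which ends the
proof.
\end{proof}

We now argue conditionally on $\mu$. We restrict $\mu$ to
$[0,K]\times[0,\Theta]$ for an integer $K$, and the conclusions will be used on
$\{\sigma\leq K\}$. Let $\delta\in(0,1)$. Choose subdivisions $(t_i)$ of $[0,K]$
and $(\theta_j)$ of $[0,\Theta]$, each with $O(1/\delta)$ points, such that the
open strips $\{t_i<t<t_{i+1}\}$ and $\{\theta_j<\theta<\theta_{j+1}\}$ have
$\mu$-measure at most $\delta$. Quantiles of the two marginals will do. For
$t\in(t_i,t_{i+1}]$, set
\[
Q^\delta(t,\theta)=[0,t_i]\times[0,\theta_j],
\]
where $\theta_j$ is the last point of the subdivision in $[0,\theta]$. Then
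$Q(t,\theta)\setminus Q^\delta(t,\theta)$ is the disjoint union of the traces on
$Q(t,\theta)$ of
\begin{equation}\label{eq:strips}
(t_i,t_{i+1})\times[0,\Theta]\qquad\text{and}\qquad
[0,t_i]\times(\theta_j,\theta_{j+1}),
\end{equation}
the second set being omitted if $\theta=\Theta$. There are $O(\delta^{-2})$ sets
of the form \eqref{eq:strips}, each of measure at most $\delta$. We set
\[
\omega_\delta(\eps)=\sup_{0<t\leq K,\ \theta\leq\Theta}
|Z_\eps(Q(t,\theta))-Z_\eps(Q^\delta(t,\theta))|.
\]

\subsection{Proof of Theorem \ref{theo:lil}}

For the mass we assume \eqref{eq:K}. Then $\eps^2\leq v(\eps)\leq\eps$ for small
$\eps$, so that $\log|\log V_\eps|\sim\log\log(1/\eps)$. Let
$b_\eps=\sqrt{2V_\eps\log|\log V_\eps|}$. In both cases,
\begin{equation}\label{eq:small}
h_\eps\log|\log V_\eps|=o(b_\eps).
\end{equation}
We also have $\log\bp(\eps)=o(b_\eps)$ for the number, and
$\eps\log\chi(\eps)=o(b_\eps)$ for the mass. By Lemma \ref{lem:comp}, it is
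enough to prove that $Z_\eps(Q(\sigma,\cdot))/b_\eps$ clusters at $\ck$. For
$\kappa>1$ and large $k$, choose $\eps_k\downarrow0$ with $V_{\eps_k}=\kappa^k$
for the number, and $V_{\eps_k}=\kappa^{-k}$ for the mass.

\medskip
\textbf{First step: upper bound.} Let $g$ be bounded. For
$\eps\in[\eps_{k+1},\eps_k]$, the function $f_\eps$ is the restriction to a
half-line of $f_{\eps_n}$, where $n=k+1$ for the number and $n=k$ for the mass.
Moreover $V_{\eps_n}\leq\kappa V_\eps$. Apply Lemma \ref{lem:max} to
$g\otimes f_{\eps_n}$ with $x=\kappa\log n$, and use the Borel--Cantelli lemma
and \eqref{eq:small}. Letting $\kappa\downarrow1$, we get a.s.
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\ \sup_{t,\theta}\frac{|Z_\eps(g\ind_{Q(t,\theta)})|}{b_\eps}
\leq\|g\|_{L^2(\mu)}.
\end{equation}
Applied to the sets \eqref{eq:strips}, this gives
$\limsup_{\eps\to0}\omega_\delta(\eps)/b_\eps\leq2\sqrt\delta$.

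\medskip
\textbf{Second step: finite dimension.} Let $A_1,\ldots,A_m$ be disjoint subsets
of $[0,K)\times[0,\Theta]$ with positive measure, and let
$\zeta_\eps=(Z_\eps(A_i)/\sqrt{\mu(A_i)})_{i\leq m}$. We show that
$\zeta_\eps/b_\eps$ clusters at the unit ball of $\R^m$. By \eqref{eq:upper}
along a countable dense set of directions,
$\limsup|\zeta_\eps|/b_\eps\leq1$.

Let $k'=k-1$ for the number and $k'=k+1$ for the mass, so that
$V_{\eps_{k'}}=V_{\eps_k}/\kappa$. The vectors
$Y_k=(\zeta_{\eps_k}-\zeta_{\eps_{k'}})/b_{\eps_k}$ involve disjoint ranges of
$r$, so they are independent. By the exponential formula and \eqref{eq:small},
for $z\in\R^m$,
\[
\lim_{k\to\infty}\frac1{\log k}
\log\rE\bigl[e^{\langle z,Y_k\rangle\log k}\bigm|\mu\bigr]
=\frac{(1-1/\kappa)|z|^2}4.
\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}, $Y_k$ satisfies a
large deviation principle with speed $\log k$ and rate $|y|^2/(1-1/\kappa)$. If
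$|y|^2<1-1/\kappa$ and $O$ is a neighborhood of $y$, we deduce that
$\sum_k\rP(Y_k\in O\mid\mu)=\infty$. So $y$ is a.s. a limit point of $(Y_k)$.
Since $\limsup|\zeta_{\eps_{k'}}|/b_{\eps_k}\leq\kappa^{-1/2}$, the family
$\zeta_\eps/b_\eps$ has a limit point within $\kappa^{-1/2}$ of $y$. Taking $y$
rational and letting $\kappa\to\infty$ proves the claim.

\medskip
\textbf{Third step: conclusion.} Apply the second step to the partition
generated by the finitely many sets $Q^\delta(t,\theta)$. For the uniform norm
in $(t,\theta)$, the field $Z_\eps(Q^\delta(\cdot,\cdot))/b_\eps$ clusters at
\[
\Bigl\{(t,\theta)\mapsto\int_{Q^\delta(t,\theta)}g\,d\mu;\ \|g\|_{L^2(\mu)}\leq1\Bigr\}.
\]
By the Cauchy--Schwarz inequality, replacing $Q^\delta$ by $Q$ changes each of
these functions by at most $\sqrt{2\delta}$. We use the bound on $\omega_\delta$
and let $\delta\to0$. Then the same statement holds with $Q$ in place of
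$Q^\delta$.

This statement is almost sure and uniform in $t$, so we may take $t=\sigma$ on
$\{\sigma\leq K\}$. The second marginal of the restriction of $\mu$ to
$Q(\sigma,\Theta)$ is $dR$. Replacing $g$ by its average given $\theta$ shows
that the cluster set is $\ck$. The result for all $\Theta$ follows by
restriction from integer values. Finally, the extreme values at $\theta$ of the
elements of $\ck$ are $\pm\sqrt{R(\theta)}$. \qed

\subsection{Proof of Theorem \ref{theo:clt}}

\textbf{First step: convergence.} For the mass we assume \eqref{eq:G}. In both
cases $h_\eps=o(\sqrt{V_\eps})$. By Lemma \ref{lem:comp}, we may replace
$\xi_\eps$ by $Z_\eps(Q(\sigma,\cdot))/\sqrt{V_\eps}$ on $[0,\Theta]$. By
approximation, it is enough to consider a bounded $Y$ which vanishes outside
$\{\ts(\Theta)>\eta,\ \sigma\leq K\}$, and a bounded $F$ which is Lipschitz for
the uniform norm on $[0,\Theta]$.

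Given $\mu$, let $G$ be a Gaussian white noise with intensity $\mu$, independent
of the rest. By Lindeberg's theorem, the vector $(Z_\eps(A)/\sqrt{V_\eps})$,
indexed by the sets $A=[0,t_i]\times[0,\theta_j]$, converges in law to $(G(A))$.
Fix $r_0>0$. Removing from $\tilde\Pi$ its part on $\{r>r_0\}$ changes this
vector by a quantity which tends to $0$, and makes it independent of that part.
As $r_0\downarrow0$, these parts generate the $\sigma$-field of $\Pi$. Hence the
vector is asymptotically independent of any bounded function of $\Pi$, and thus
of any bounded random variable, by conditioning on $\Pi$. We apply this to the
variables $Y\ind_{\{t_i<\sigma\leq t_{i+1}\}}$ and get
\[
\lim_{\eps\to0}\rE\bigl[YF\bigl(Z_\eps(Q^\delta(\sigma,\cdot))/\sqrt{V_\eps}\bigr)\bigm|\mu\bigr]
=\rE\bigl[YF\bigl(G(Q^\delta(\sigma,\cdot))\bigr)\bigm|\mu\bigr].
\]
Given $\mu$ and the tree, $G(Q^\delta(\sigma,\cdot))$ is distributed as
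$B(\mu(Q^\delta(\sigma,\cdot)))$. This process converges uniformly to
$B\circ R$ as $\delta\to0$, because
$|\mu(Q^\delta(\sigma,\theta))-R(\theta)|\leq2\delta$. Lastly, Lemma
\ref{lem:max} with $x=\delta^{-1/2}$, applied to each of the sets
\eqref{eq:strips}, gives
\[
\limsup_{\eps\to0}\rP\bigl(\omega_\delta(\eps)>4\delta^{1/4}\sqrt{V_\eps}\bigm|\mu\bigr)
\leq C\delta^{-2}e^{-1/\sqrt\delta},
\]
where $C$ depends on $\mu$. Letting $\delta\to0$ and integrating over $\mu$
proves the convergence. The two functions $f_\eps$ have disjoint supports, so
the same argument applies to the pair $(\xi^N_\eps,\xi^M_\eps)$, with two
independent white noises.

\medskip
\textbf{Second step: necessity of \eqref{eq:G}.} Assume that $\xi^M_\eps$
converges stably to $B\circ R$ and that \eqref{eq:G} fails. The process $R$ is
a.e. continuous at $\Theta$, so the convergence holds at time $\Theta$. There
are $K<\infty$ and $\eps_n\to0$ with $V_{\eps_n}\leq K\eps_n^2$. By continuity,
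there are $\eps'_n\to0$ with $V_{\eps'_n}=2V_{\eps_n}$. The function
$g_n=f_{\eps'_n}/\sqrt{V_{\eps'_n}}$ satisfies $\int g_n^2\,d\pi_*^\Theta=1$.
Half of this integral comes from $(\eps_n,\eps'_n]$, where
$g_n\geq(2K)^{-1/2}$. The function $(e^{-x}-1+x)/x^2$ is strictly decreasing on
$(0,\infty)$, with limit $1/2$ at $0$. So there is $\gamma<1/2$ such that, for
all $n$,
\[
\int(e^{-g_n}-1+g_n)\,d\pi_*^\Theta\leq\gamma.
\]
Apply Lemma \ref{lem:super} with $F=e^{-g_n(\sigma)}$ and
$c=\gamma-\int g_n\,d\pi_*^\Theta$. For $\eps'_n<\eta$, we obtain
\[
\rE\left[\exp\left(-\frac{M^{\eps'_n}(\Theta)-R(\Theta)\varphi^\Theta(\eps'_n)}
{\sqrt{V_{\eps'_n}}}-\gamma R(\Theta)\right)\right]\leq1.
\]
Since $0\leq\varphi-\varphi^\Theta\leq\psi(\Theta)v=o(\sqrt v)$, the fraction
converges stably to $B(R(\Theta))$. Fatou's lemma gives
$\rE[e^{(1/2-\gamma)R(\Theta)}]\leq1$, which contradicts $R(\Theta)>0$. \qed

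\subsection{Proof of Proposition \ref{prop:stable}}

Under $\N$, rescale the tree to mass $1$. The rescaled tree is independent of
$\sigma$ and has law $\N_1$. Marking its functionals with a star, we have
\[
\Lambda^*(\theta)=\sigma^{-1}\Lambda(\sigma^{-1/\alpha}\theta),\qquad
R^*(\theta)=\sigma^{-1/\alpha}R(\sigma^{-1/\alpha}\theta).
\]
For the number as for the mass, this gives
\begin{equation}\label{eq:scaling}
\xi^*_\eps(\theta)=\sigma^{-1/(2\alpha)}\,\xi_{\sigma\eps}(\sigma^{-1/\alpha}\theta).
\end{equation}
The measure $\pi_*^{\sigma^{-1/\alpha}\theta}$ is $\sigma^{-1/\alpha}$ times the
image of $\pi_*^\theta$ by $r\mapsto\sigma r$. The almost everywhere assertions
are uniform in $\theta$, so they pass to the rescaled tree.

For the central limit theorem we work on $\{1\leq\sigma<2\}$. By
\eqref{eq:scaling} and Brownian scaling, it is enough to show that
$\xi_{\sigma\eps}$ converges stably to $B\circ R$ on this event. Let
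$\sigma_n=\lfloor n\sigma\rfloor/n$. As $\sigma_n$ takes finitely many values,
Theorem \ref{theo:clt} holds for $\xi_{\sigma_n\eps}$. For each of the $n$
intervals $[s,s+1/n]$ of the subdivision, apply Lemma \ref{lem:max}, given
$\mu$, to $|f_{(s+1/n)\eps}-f_{s\eps}|$ with $x=\sqrt n$. The variance is at
most $CV_\eps/n$, where $C$ depends on $\mu$. So, outside an event of
conditional probability $256\,ne^{-\sqrt n}$,
\[
\sup_{\theta\leq\Theta}|Z_{\sigma\eps}(Q(\sigma,\theta))-Z_{\sigma_n\eps}(Q(\sigma,\theta))|
\leq Cn^{-1/4}\sqrt{V_\eps}+2h_\eps\sqrt n.
\]
The almost sure errors in Lemma \ref{lem:comp} are
$O(h_\eps\log(1/\eps))=o(\sqrt{V_\eps})$, and the normalizations at $\sigma\eps$
and $\sigma_n\eps$ differ by a factor $1+O(1/n)$. We conclude by letting
$\eps\to0$ and then $n\to\infty$. \qed

\section{Appendix}\label{sec:app}

We examine here conditions \eqref{eq:K} and \eqref{eq:G}. Set
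$H(\lambda)=\lambda^2\psi''(\lambda)/\psi'(\lambda)$. By \eqref{eq:moments} and
\eqref{eq:psi}, for $y=\psi(\lambda)$,
\begin{equation}\label{eq:H}
\frac{H(\lambda)}4\leq y^2\int r^2e^{-yr}\,\pi_*(dr)\leq H(\lambda).
\end{equation}

\begin{lem}
If $H(\lambda)\geq(\log\lambda)^3$ for large $\lambda$, then \eqref{eq:K} holds.
This is the case if $\beta>0$, if $\psi$ is regularly varying at infinity with
index in $(1,2]$, or if $\psi(\lambda)=\lambda\log(1+\lambda)$.
\end{lem}

\begin{proof}
Take $y=6\eps^{-1}\log(1/\eps)$ in \eqref{eq:H}. For small $\eps$, the integral
over $r>\eps$ is at most
$e^{-y\eps/2}\int r^2e^{-r}\pi_*(dr)=C\eps^3$. Thus
$v(\eps)\geq H(\lambda)/(4y^2)-C\eps^3$. As $y\leq C\lambda^2$, we get
$v(\eps)/\eps^2\geq\log(1/\eps)/C$ for small $\eps$.

If $\beta>0$, then $\psi''\geq2\beta$ and $H(\lambda)\geq\lambda/C$ for large
$\lambda$. If $\psi$ has index $\alpha\in(1,2]$, the monotone density theorem
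gives $H(\lambda)\sim(\alpha-1)\lambda$. In the last case
$H(\lambda)\sim\lambda/\log\lambda$.
\end{proof}

\begin{lem}
Let $\alpha_0=\beta=0$ and $\pi=\sum_{k\geq1}\ell_k^{-1}\delta_{\ell_k}$, with
$\ell_k=2^{-5^k}$. Then \eqref{eq:G} fails. Moreover, for every $\theta>0$,
$\N$-a.e.,
\[
\limsup_{\eps\to0}\frac{|\xi^M_\eps(\theta)|}{\sqrt{\log\log(1/\eps)}}=\infty.
\]
\end{lem}

\begin{proof}
The standing assumptions are satisfied, and $\ell_{k+1}=\ell_k^5$. Let
$\lambda_k=\ell_k^{-2}$ and $\eps_k=1/\psi(\lambda_k)$. We have
\[
\psi'(\lambda_k)=\sum_j(1-e^{-\lambda_k\ell_j})\sim k,\qquad
\psi''(\lambda_k)=\sum_j\ell_je^{-\lambda_k\ell_j}=O(\ell_k^5).
\]
By \eqref{eq:H}, $v(\eps_k)\leq C\ell_k\eps_k^2$. So \eqref{eq:G} fails.

Let $\phi(x)=1-e^{-x}-xe^{-x}$. By \eqref{eq:tilt} and \eqref{eq:moments},
\[
\int\phi(r/\eps_k)\,\pi_*(dr)=\lambda_k-\frac{\psi(\lambda_k)}{\psi'(\lambda_k)}
=\frac1{\psi'(\lambda_k)}\int\phi(\lambda_k\ell)\,\pi(d\ell)\sim\frac1{k\ell_k}.
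\]
Since $\phi(1)\ind_{\{x>1\}}\leq\phi(x)\leq1\wedge x^2$, the quantity
$\bp(\eps_k)$ is of exact order $1/(k\ell_k)$. For large $k$, we can therefore
choose $\eps'_k\in(\eps_k,\eps_{k-1})$ such that $J_k=(\eps_k,\eps'_k]$ has
$\pi_*$-measure $1/(k\log k)$. For $r\in J_k$, we have
$v(r)\leq Cr^2/(k\log k)$ and $\log\log(1/r)\leq Ck$, so that
\[
\frac r{\sqrt{v(r)\log\log(1/r)}}\geq\frac{\sqrt{\log k}}C.
\]
The intervals $J_k$ are disjoint and $\sum_k\pi_*^\theta(J_k)=\infty$. By
Proposition \ref{prop:smp}, a.e. infinitely many of them contain the mass $r$ of
a fragment of the first generation at time $\theta$. At $\eps=r$, the function
$\eps\mapsto M^\eps(\theta)-R(\theta)\varphi(\eps)$ has a jump of size at least
$r$, whereas $v$ is continuous. The result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad:small}
R.~ABRAHAM and J.-F. DELMAS.
\newblock Asymptotics for the small fragments of the fragmentation at nodes.
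\newblock {\em Bernoulli}, 13(1):211--228, 2007.
\newblock Numbering refers to arXiv:math/0603192.

\bibitem{ad:frag}
R.~ABRAHAM and J.-F. DELMAS.
\newblock Fragmentation associated with L\'evy processes using snake.
\newblock {\em Probab. Th. Rel. Fields}, 141:113--154, 2008.

\bibitem{ad:tree}
R.~ABRAHAM and J.-F. DELMAS.
\newblock A continuum-tree-valued Markov process.
\newblock {\em Ann. Probab.}, 40(3):1167--1211, 2012.

\bibitem{adv}
R.~ABRAHAM, J.-F. DELMAS and G.~VOISIN.
\newblock Pruning a L\'evy continuum random tree.
\newblock {\em Electron. J. Probab.}, 15:1429--1473, 2010.

\bibitem{ap}
D.~ALDOUS and J.~PITMAN.
\newblock The standard additive coalescent.
\newblock {\em Ann. Probab.}, 26(4):1703--1726, 1998.

\bibitem{ar}
S.~ASMUSSEN and J.~ROSI\'NSKI.
\newblock Approximations of small jumps of L\'evy processes with a view towards simulation.
\newblock {\em J. Appl. Probab.}, 38(2):482--493, 2001.

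\bibitem{b:levy}
J.~BERTOIN.
\newblock {\em L\'evy processes}.
\newblock Cambridge University Press, 1996.

\bibitem{b:small}
J.~BERTOIN.
\newblock On small masses in self-similar fragmentations.
\newblock {\em Stoch. Process. Appl.}, 109(1):13--22, 2004.

\bibitem{b:book}
J.~BERTOIN.
\newblock {\em Random fragmentation and coagulation processes}.
\newblock Cambridge University Press, 2006.

\bibitem{c}
R.~CAIROLI.
\newblock Une in\'egalit\'e pour martingales \`a indices multiples et ses applications.
\newblock In {\em S\'eminaire de Probabilit\'es IV}, pages 1--27. Springer, 1970.

\bibitem{dz}
A.~DEMBO and O.~ZEITOUNI.
\newblock {\em Large deviations techniques and applications}.
\newblock Springer, second edition, 1998.

\bibitem{dlg}
T.~DUQUESNE and J.-F. LE~GALL.
\newblock {\em Random trees, L\'evy processes and spatial branching processes}.
\newblock Ast\'erisque 281, 2002.

\bibitem{f}
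H.~FINKELSTEIN.
\newblock The law of the iterated logarithm for empirical distributions.
\newblock {\em Ann. Math. Statist.}, 42:607--615, 1971.

\bibitem{h}
B.~HAAS.
\newblock Regularity of formation of dust in self-similar fragmentations.
\newblock {\em Ann. Inst. Henri Poincar\'e}, 40(4):411--438, 2004.

\bibitem{ka}
O.~KALLENBERG.
\newblock {\em Foundations of modern probability}.
\newblock Springer, second edition, 2002.

\bibitem{ki}
J.~F.~C. KINGMAN.
\newblock Random discrete distributions.
\newblock {\em J. Roy. Statist. Soc. B}, 37:1--22, 1975.

\bibitem{lglj}
J.-F. LE~GALL and Y.~LE~JAN.
\newblock Branching processes in L\'evy processes: the exploration process.
\newblock {\em Ann. Probab.}, 26:213--252, 1998.

\bibitem{m}
G.~MIERMONT.
\newblock Self-similar fragmentations derived from the stable tree II: splitting at nodes.
\newblock {\em Probab. Th. Rel. Fields}, 131(3):341--375, 2005.

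\bibitem{sato}
K.~SATO.
\newblock {\em L\'evy processes and infinitely divisible distributions}.
\newblock Cambridge University Press, 1999.

\bibitem{s}
V.~STRASSEN.
\newblock An invariance principle for the law of the iterated logarithm.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 3:211--226, 1964.

\bibitem{v}
G.~VOISIN.
\newblock Dislocation measure of the fragmentation of a general L\'evy tree.
\newblock {\em ESAIM Probab. Stat.}, 15:372--389, 2011.

\bibitem{w}
M.~J. WICHURA.
\newblock Some Strassen-type laws of the iterated logarithm for multiparameter stochastic processes with independent increments.
\newblock {\em Ann. Probab.}, 1:272--296, 1973.

\end{thebibliography}

\end{document}
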